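\documentclass[a4paper]{jpconf}

\begin{document}
\title{How well can photon regeneration cover the meV axion window?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photon regeneration experiments lose coherence for pseudoscalar masses
near a meV, and many remedies have been proposed. We determine the best
that any such remedy can do. For arbitrary static magnetic fields,
paraxial optics and scanning schedules, the number of regenerated photons
obeys the sum rule
$\int N\,{\rm d}m^2\le\frac{\pi}{6}\,g^4B^4L^3{\cal E}$, where ${\cal E}$
is the optical exposure. The bound is sharp, does not depend on the photon
energy, and fixes which sensitivity curves can be attained. Shaped
magnetic fields, helical ones included, collect asymptotically at most a
quarter of it. Uniform dipoles filled with a transparent medium of tunable
refractive index $n<1$ collect all of it, and we propose rubidium vapour
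at 532~nm as this medium. With the ALPS~II magnets, and Rayleigh
scattering as the only added loss, the calculated reach is
$g\approx8\times10^{-11}$~GeV$^{-1}$ throughout $0.7$--$2$~meV. This is
about nine times better than any choice of polarities and orientations of
these magnets allows with equal optics and running time. Molecular
absorption in the vapour remains to be measured.
\end{abstract}

Light pseudoscalars accompany spontaneously broken global symmetries in
many extensions of the Standard Model, the QCD axion~\cite{axion} being
the best motivated case. Most searches for such a particle $A$, of mass
$m$, rely on its two-photon coupling $g$,
\begin{equation}
{\cal L}_{\rm int}=-\frac14\,g\,A\,F_{\mu\nu}\tilde F^{\mu\nu}
=g\,A\,{\bf E}\cdot{\bf B}\,.
\end{equation}
The helioscope limit, $g<5.8\times10^{-11}$~GeV$^{-1}$~\cite{CAST},
presupposes that production in the sun is unsuppressed, which need not be
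so~\cite{evade}. Photon regeneration~\cite{Sikivie,vanBibber87} requires
no such assumption. There, laser light is converted to pseudoscalars in
one magnet and recovered, behind a wall, in a second one.

The range $0.7~{\rm meV}\le m\le2.0$~meV came to attention through a
polarization signal reported by PVLAS, which the collaboration later did
not confirm~\cite{PVLAS}. Ringwald~\cite{Ringwald05} advocated covering it
with a free-electron laser (FEL) and two HERA dipoles, as a step towards
an experiment with long strings of these magnets. Such an experiment,
ALPS~II, has now reached $g<1.5\times10^{-9}$~GeV$^{-1}$~\cite{ALPSII},
but only for masses below about $0.1$~meV. At 2~meV its limit is weaker by
a factor of at least 38. The reason is seen in the counting rate for two
identical magnet strings with field $B\,w(z)$ in vacuum,
\begin{equation}
\label{rate}
\frac{{\rm d}N}{{\rm d}t}=\beta\,\frac{P}{\omega}
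\left(\frac{gB}{2}\right)^4|W(q)|^4\,,\qquad
W(q)=\int{\rm d}z\,w(z)\,{\rm e}^{{\rm i}qz}\,,\qquad
q=\frac{m^2}{2\omega}\,.
\end{equation}
Here $\omega$ is the photon energy, $P$ the power travelling towards the
wall, and $\beta$ the build-up of a regeneration cavity~\cite{cavity}. A
uniform dipole contributes at most $2/q$ to $|W|$, however long it is.

Several ways around this are known. Apart from raising
$\omega$~\cite{Ringwald05}, one may alternate the polarity of the
field~\cite{vanBibber87}, adjust the gaps between
magnets~\cite{Arias,Hoof}, or insert phase shift plates~\cite{plates}.
Helical fields and strings of rotated dipoles were proposed by Seong, Sun
and Yun~\cite{AMR}. A medium of refractive index $n$ replaces $q$ by
$q+(n-1)\,\omega$. This restores coherence for X-rays in
helioscopes~\cite{vanBibber89}. For visible light, ordinary gases have
$n>1$ and can only move the zeros of $W$~\cite{ALPSI}. That $n<1$ would be
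needed was noted in Ref.~\cite{plates}, with a plasma in mind, and a
magnet-free plasma scheme for eV masses has appeared recently~\cite{An}.
Each of these works studies a particular family of set-ups. Since the mass
is unknown, we ask instead for the optimum over all set-ups and all ways
of dividing a given running time among them.

Let us specify what is allowed. As in (\ref{rate}), we work to lowest
order in $g$, with $m\ll\omega$ and paraxial beams~\cite{RS}. The magnetic
field is static. Its transverse part, $B\,{\bf b}({\bf x}_\perp,z)$, is
arbitrary subject to $|{\bf b}|\le w(z)$ in front of the wall and
$|{\bf b}|\le w(z-z_0)$ behind it, where $w\ge0$ is a given envelope. Both
regions may contain any passive linear optics, such as gases, plates,
lenses or waveguides. We denote by $P$ the largest forward power at any
plane of the first region, and by $\beta$ the largest factor by which the
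regeneration cavity multiplies the single-pass flux. The field, the
optics, $\omega$, $P$ and $\beta$ may all be changed from run to run. Our
first result is that the expected total number $N(m)$ of regenerated
photons satisfies
\begin{equation}
\label{sumrule}
\int N(m)\,{\rm d}m^2\ \le\ \frac{\pi}{6}\,g^4B^4L_{\rm eff}^3\,{\cal E}\,,
\qquad {\cal E}=\int\beta P\,{\rm d}t\,.
\end{equation}
The effective length is defined through the autocorrelation of the
envelope,
\begin{equation}
\label{Leff}
R(s)=\int{\rm d}z\,w(z)\,w(z+s)\,,\qquad
L_{\rm eff}^3=\frac32\int R^2\,{\rm d}s=\frac{3}{4\pi}\int|W|^4\,{\rm d}q\,.
\end{equation}
For one magnet of length $L$ on each side, $R=(L-|s|)_+$ with
$x_+=\max(x,0)$, and $L_{\rm eff}=L$.

To prove (\ref{sumrule}), consider one run at one frequency. Let
$\|\cdot\|$ be the $L^2$ norm over the transverse plane and polarizations,
and let $\sqrt{P/\omega}\,{\bf u}(z)$ be the flux amplitude of the laser
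light, so that $\|{\bf u}(z)\|\le1$. The flux amplitude $a$ of the
pseudoscalars obeys~\cite{RS}
\begin{equation}
{\rm i}\,\partial_za=\left(q-\frac{\nabla_\perp^2}{2\omega}\right)a
-\frac{gB}{2}\sqrt{\frac{P}{\omega}}\ {\bf b}\cdot{\bf u}\,.
\end{equation}
Its propagator over a distance $s$ is ${\rm e}^{-{\rm i}qs}V(s)$, where
$V(s)=\exp({\rm i}s\nabla_\perp^2/2\omega)$ is unitary. Behind the wall,
$(gB/2)\,{\bf b}\,a$ is a source of light. Let $U(z')$ carry light from
the plane $z'$ to the exit; passive optics cannot increase its norm. The
single-pass flux, summed over all output modes, is then
$(P/\omega)(gB/2)^4\|M(q)\|^2$, with
\begin{equation}
\label{M}
M(q)=\int{\rm d}s\ {\rm e}^{-{\rm i}qs}K(s)\,,\qquad
K(s)=\int{\rm d}z\ U(z+s)\,{\bf b}(z+s)\,V(s)
\left[{\bf b}(z)\cdot{\bf u}(z)\right].
\end{equation}
Here $z$ lies in the first region and $z+s$ in the second. The kernel $K$
contains every detail of the apparatus, but not the mass. The triangle
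inequality gives $\|K(s)\|\le R(s-z_0)$. Hence, by Plancherel's theorem,
\begin{equation}
\label{planch}
\int_{-\infty}^{\infty}\|M\|^2\,{\rm d}q=2\pi\int\|K\|^2\,{\rm d}s
\le2\pi\int R^2\,{\rm d}s=\frac{4\pi}{3}\,L_{\rm eff}^3\,.
\end{equation}
Now multiply by $\beta(P/\omega)(gB/2)^4$ and use
${\rm d}m^2=2\omega\,{\rm d}q$. Summing over runs, and over the spectral
components of the light, which a static apparatus does not mix, gives
(\ref{sumrule}).

The photon energy has cancelled. At fixed power, the wider coherent mass
range of an FEL is exactly offset by its smaller photon flux. The closest
relatives of (\ref{sumrule}) known to us concern a single conversion: the
area law of dielectric haloscopes~\cite{Millar}, the sum rules for dark
matter absorption~\cite{Lasenby}, and the Fourier treatment of
astrophysical conversion~\cite{Marsh}. The step (\ref{planch}) is the
majorant argument of Hardy and Littlewood~\cite{HL}. Applied to
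$M\otimes M$, whose kernel is bounded by a translate of $R*R$, it also
gives $\int\|M\|^4{\rm d}q\le\int|W|^8{\rm d}q$, which is the relevant
integral when dark counts dominate.

Suppose that $N_*$ photons are needed for a detection, and let $g_*(m)$ be
the coupling that produces them. Since $N=N_*(g/g_*)^4$, every sensitivity
curve must obey
\begin{equation}
\label{necessary}
\int\frac{{\rm d}m^2}{g_*^4(m)}\ \le\ S\equiv
\frac{\pi}{6}\,\frac{B^4L_{\rm eff}^3\,{\cal E}}{N_*}\,.
\end{equation}
With a coherent laser and a schedule fixed in advance, quantum readout
techniques offer no escape from this. The argument is familiar from lossy
interferometers~\cite{Miao}. Consider a mode of a high-finesse
regeneration cavity with round-trip time $t_r$ and round-trip loss
$\Lambda$. Its equation of motion contains the terms
$\sqrt{\Lambda/t_r}\,c_{\rm in}+\sqrt{\Phi/t_r}$, where $c_{\rm in}$ is
the vacuum field entering through the losses and $\Phi$ is the single-pass
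signal flux into the mode. The signal is therefore equivalent to putting
$c_{\rm in}$ in a coherent state of $\int\Phi\,{\rm d}t/\Lambda$ photons.
This is $N$ evaluated at critical coupling, $\beta=1/\Lambda$. Squeezing,
amplification and feedback act in the same way with or without a signal,
so they cannot reduce the fidelity ${\rm e}^{-N}$ between this state and
the vacuum. A test with negligible false alarm probability thus needs
$N_*\ge\ln20\approx3$ for a 95\,\% chance of detection, and ideal photon
counting achieves this.

Condition (\ref{necessary}) is also sufficient, up to the mass resolution
of the magnets. Take a field $B\,w(z)$ of fixed direction, parallel to the
polarization, and mode-matched cavities. Fill both regions with a
transparent medium with $(1-n)\,\omega=q_\gamma$. Then (\ref{M}) gives
$\|M(q)\|^2=|W(q-q_\gamma)|^4$, and (\ref{planch}) becomes an equality.
Let $h(q)$ be the desired value of $g_*^{-4}$, set to zero outside the
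range of interest. For a margin $X>0$ define
\begin{equation}
h_X(q)=\sup_{|q'-q|\le X}h(q')\,,\qquad
\tau_X=\frac{3}{4\pi L_{\rm eff}^3}\int_{|k|>X}|W(k)|^4\,{\rm d}k\,.
\end{equation}
Now sweep $q_\gamma$, distributing the exposure as
${\rm d}{\cal E}\propto h_X(q_\gamma)\,{\rm d}q_\gamma$. Whenever
$|q-q_\gamma|\le X$ we have $h_X(q_\gamma)\ge h(q)$, and so
\begin{equation}
\label{sufficient}
N(m)=\frac{1}{\omega}\left(\frac{gB}{2}\right)^4
\int|W(q-q_\gamma)|^4\,{\rm d}{\cal E}
\ \ge\ N_*\,g^4\,h(q)\ \frac{(1-\tau_X)\,S}{\int h_X\,{\rm d}m^2}\,.
\end{equation}
The desired curve is thus reached at every mass if
$\int h_X\,{\rm d}m^2\le(1-\tau_X)\,S$. For a single magnet,
$|W(k)|\le2/|k|$ gives $\tau_X\le8/(\pi X^3L^3)$. The necessary and
sufficient conditions therefore agree for curves that vary slowly on the
scale $1/L$ in $q$. In particular, the best coupling that can be reached
simultaneously at all masses $m_1\le m\le m_2$ is
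\begin{equation}
\label{gopt}
g_{\rm opt}=\frac{r^{1/4}}{B\,L_{\rm eff}^{3/4}}
\left[\frac{6\,N_*\,(m_2^2-m_1^2)}{\pi\,{\cal E}}\right]^{1/4},
\qquad 1\le r\le\frac{1+2X/Q}{1-\tau_X}\,,
\end{equation}
where $Q=q_2-q_1$ and $q_i=m_i^2/2\omega$. For a single magnet, the choice
$XL=(QL)^{1/4}$ gives $r=1+O((QL)^{-3/4})$.

Can the same be achieved by shaping the field instead? It cannot. Let each
magnet occupy a length $L$, with a field $|{\bf b}(z)|\le1$ that is
uniform across the beam but otherwise arbitrary. Let the light propagate
freely inside it, in vacuum or in a homogeneous gas with $n\ge1$. Our
second result is that then, for $m_1>0$,
\begin{equation}
\label{ceiling}
\int_{m\ge m_1}N\,{\rm d}m^2\le\kappa\ \frac{\pi}{6}\,g^4B^4L^3{\cal E}\,,
\qquad
\kappa=\min\left\{\frac12\,,\ \frac14\left(1+\frac{2}{q_1L}\right)^3\right\}.
\end{equation}
If several frequencies are used, $q_1$ refers to the largest.

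For the proof, note that ${\bf b}$ now commutes with $V$, so that
(\ref{M}) factorizes. With
$\hat{\bf b}_i(k)=\int{\bf b}\,{\rm e}^{{\rm i}kz}{\rm d}z$ taken over
region $i$, we have $\|M(q)\|\le|\hat{\bf b}_1(k_1)|\,|\hat{\bf b}_2(k_2)|$,
where $k_i=q+(n_i-1)\,\omega\ge q$. By the Cauchy--Schwarz inequality it
suffices to show that
$\int_{q_1}^\infty|\hat{\bf b}|^4{\rm d}k\le\kappa\,4\pi L^3/3$ for one
field on $[0,L]$. Its autocorrelation is bounded by $(L-|s|)_+$, so the
integral over all $k$ is at most $4\pi L^3/3$. Because ${\bf b}$ is real,
$|\hat{\bf b}|$ is even, and this gives the value $1/2$.

To obtain the second value, we separate positive from negative wave
numbers with an operator that is almost local in $z$. Put
\begin{equation}
\chi(k)=\int_{-\infty}^k\frac{(q_1-|k'|)_+}{q_1^2}\,{\rm d}k'\,,
\end{equation}
so that $\chi\ge0$, $\chi(k)+\chi(-k)=1$, and $\chi=1$ for $k\ge q_1$. Let
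$\Pi$ multiply Fourier transforms by $\chi$, and let
$\langle\cdot,\cdot\rangle$ be the scalar product over $z$. We need two
facts about real vector functions ${\bf f}$ and ${\bf f}'$ of modulus at
most one. First, $\Pi$ is positive, and
$\langle{\bf f},\Pi{\bf f}\rangle=\frac12\langle{\bf f},{\bf f}\rangle$
since $|\hat{\bf f}|$ is even. If both functions are supported in an
interval of length $t$, the Cauchy--Schwarz inequality thus gives
$|\langle{\bf f},\Pi{\bf f}'\rangle|\le t/2$. Second, at separation
$y\ne0$ the kernel of $\Pi$ has modulus $\varphi(y)/(2\pi|y|)$, where
$\varphi(y)=\sin^2(q_1y/2)/(q_1y/2)^2$ is the Fourier transform of
${\rm d}\chi/{\rm d}k$. If the two functions lie on opposite sides of a
gap of length $t\ge0$, it follows that
\begin{equation}
\label{edge}
|\langle{\bf f},\Pi{\bf f}'\rangle|
\le\int_t^\infty(y-t)\,\frac{\varphi(y)}{2\pi y}\,{\rm d}y
\le\epsilon(t)\equiv
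\min\left\{\frac{1}{2q_1}\,,\ \frac{2}{\pi q_1^2\,t}\right\}.
\end{equation}
Here we used $\int_0^\infty\varphi\,{\rm d}y=\pi/q_1$ and
$\varphi\le4/(q_1y)^2$. Note that
$\int_0^\infty\epsilon^2\,{\rm d}t=2/(\pi q_1^3)$.

Consider now $C(s)=\langle{\bf b},\Pi{\bf b}_s\rangle$, with
${\bf b}_s(z)={\bf b}(z+s)$. Its Fourier transform is
$\chi|\hat{\bf b}|^2$, and $|C|$ is even. For $0\le s\le L$ we split $C$
into three terms. In the first, both functions are restricted to
$[0,L-s]$; it is bounded by $(L-s)/2$. The second pairs all of ${\bf b}$
with the part of ${\bf b}_s$ at $z<0$. The third pairs the part of
${\bf b}$ at $z>L-s$ with the part of ${\bf b}_s$ in $[0,L-s]$. Each of
these two is bounded by $\epsilon(0)$, so $|C(s)|\le(L-s)/2+1/q_1$. For
$s>L$, (\ref{edge}) gives $|C(s)|\le\epsilon(s-L)$. Therefore
\begin{eqnarray}
\int_{q_1}^\infty|\hat{\bf b}|^4\,{\rm d}k
&\le&\int\chi^2|\hat{\bf b}|^4\,{\rm d}k\ =\ 2\pi\int|C|^2\,{\rm d}s
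\nonumber\\
&\le&2\pi\left[\frac43\left(\frac L2+\frac1{q_1}\right)^3
-\frac{4}{3q_1^3}+\frac{4}{\pi q_1^3}\right]
\ \le\ \frac{\pi}{3}\left(L+\frac{2}{q_1}\right)^3,
\end{eqnarray}
which completes the proof of (\ref{ceiling}).

Neither constant can be lowered. A uniform dipole in vacuum attains $1/2$
as $m_1\to0$. A helix, ${\bf b}=(\cos kz,\sin kz)$, with circularly
polarized light gives $\|M\|^2\ge\frac14|W(q-k)|^4$. Sweeping $k$ as in
(\ref{sufficient}) then attains $1/4$ asymptotically, and so does sweeping
the pressure of an ordinary gas at a fixed $k\ge q_2+X$. The helical field
of Ref.~\cite{AMR} is thus asymptotically the best of all field shapes for
a scan, and it still needs four times the optimal exposure. Phase shift
plates~\cite{plates} evade (\ref{ceiling}), but at 2~meV one would have to
place hundreds of them inside each 100~m cavity.

This brings us back to a medium with $n<1$, which need not be a plasma. A
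neutral atom has negative polarizability on the blue side of a strong
resonance. In an alkali atom the D lines carry almost all the valence
oscillator strength, so this sign persists far from any atomic absorption.
For a dilute vapour of density $\rho$, the usual dispersion formula gives
the photon an effective mass $m_\gamma^2=2\omega q_\gamma$, with
\begin{equation}
\label{mgamma}
m_\gamma^2=4\pi r_e\,\rho\,f_{\rm eff}\,,\qquad
f_{\rm eff}=\sum_j\frac{f_j\,\omega^2}{\omega^2-\omega_j^2}\,,
\end{equation}
where $r_e$ is the classical electron radius and $f_j$ are the oscillator
strengths. Take rubidium at 532~nm, $\omega=2.33$~eV. The lines at
780.2~nm ($f=0.696$) and 795.0~nm ($f=0.342$) contribute $1.92$ to
$f_{\rm eff}$. The ionic core, with polarizability $9.1$ atomic units,
contributes $-0.07$, and the weak doublet near 421~nm about
$-0.02$~\cite{Rb}. Doppler and Zeeman shifts are negligible against a
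detuning of $0.7$~eV. The same polarizability causes an unavoidable
Rayleigh attenuation $\Gamma$, with cross section
$(8\pi/3)\,r_e^2f_{\rm eff}^2$. For $f_{\rm eff}=1.83$,
\begin{equation}
\label{Rbnumbers}
\rho=\frac{4.0\times10^{14}}{\rm cm^3}
\left(\frac{m_\gamma}{\rm meV}\right)^2,\qquad
\Gamma=\frac23\,r_e\,f_{\rm eff}\,m_\gamma^2
=\frac{8.8\times10^{-8}}{\rm m}\left(\frac{m_\gamma}{\rm meV}\right)^2.
\end{equation}
This attenuation is small enough for a high-finesse cavity. The densities
are close to those of the 10~m rubidium source of AWAKE, which covers
$(1$--$10)\times10^{14}$~cm$^{-3}$ with a temperature uniformity of
$0.1\,\%$~\cite{AWAKE}.

Let us apply these results to the ALPS~II strings~\cite{ALPSII}. Each has
12 dipoles with $B=5.318$~T and length $\ell=8.83$~m, separated by gaps
$\Delta=0.936$~m. The period is $d=\ell+\Delta$, the span is $D=116.3$~m,
and the cavity length is $L_c=122.6$~m. As usual we treat the dipoles as
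sharp-edged. Then $R(s)=\sum_{|j|<12}(12-|j|)(\ell-|s-jd|)_+$, and only
neighbouring terms overlap, so that
\begin{equation}
L_{\rm eff}^3=1156\,\ell^3+572\,(2\ell-d)^3=(102.5~{\rm m})^3\,.
\end{equation}
As a benchmark we take two critically coupled cavities at 532~nm with an
empty round-trip loss $\Lambda_0=1.4\times10^{-4}$. This corresponds to
the build-up $\beta\approx7000$ that ALPS~II has achieved behind the wall
at 1064~nm. An input power $P_{\rm in}=21$~W gives $P=150$~kW. We assume a
total running time $T=10^6$~s and $N_*=3$. Spent entirely on $m=0$, this
exposure would reach $g_0=2.04\times10^{-11}$~GeV$^{-1}$. The window
$0.7$--$2.0$~meV has $q_1=0.533$~m$^{-1}$ and $q_2=4.350$~m$^{-1}$, and
(\ref{gopt}) with $r=1$ gives the absolute limit
$6.55\times10^{-11}$~GeV$^{-1}$.

For the rubidium scan we fill both the dipoles and the gaps, and choose
$X=0.1$~m$^{-1}$. To bound $\tau_X$, write $w$ as one magnet of length $D$
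minus the eleven gaps. The former contributes at most $32/(3X^3)$ to the
tail integral. The full integral for the latter is
$(4\pi/3)\,891\,\Delta^3$, by (\ref{Leff}). Adding their fourth roots
(Minkowski's inequality) gives $\tau_X<0.022$, and hence $r<1.08$. The
vapour raises the loss of each cavity to $\Lambda=\Lambda_0+2\Gamma L_c$,
so exposure accumulates at the rate $\beta P=P_{\rm in}/\Lambda^2$. A
sweep with uniform exposure per unit $q_\gamma$ therefore has
${\cal E}=P_{\rm in}T/\langle\Lambda^2\rangle$, where the average is over
$q_\gamma$. By (\ref{Rbnumbers}), $\Lambda/\Lambda_0$ rises linearly from
$1.06$ to $1.63$ along the sweep, so
$\langle\Lambda^2\rangle=1.84\,\Lambda_0^2$. We obtain
\begin{equation}
\label{reach}
g_*\le7.8\times10^{-11}~{\rm GeV}^{-1}\qquad
\mbox{for all}\quad0.7~{\rm meV}\le m\le2.0~{\rm meV}\,.
\end{equation}

Table~\ref{tab} compares this with the best that the other approaches
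could do. The first and fourth rows follow from (\ref{ceiling}). The
second and third rows concern twelve dipoles in vacuum or in a gas with
$n\ge1$. Whatever their positions and orientations,
$|\hat{\bf b}(k)|\le24/k$, and so $g_*(m_2)\ge(q_2\ell/2)\,g_0$. At their
present positions,
$|\hat{\bf b}(k)|\le(2/k)\,|\sum_j{\bf e}_j{\rm e}^{{\rm i}kjd}|$, where
the unit vectors ${\bf e}_j$ give the field directions. By Parseval's
theorem, the fourth power of the last factor averages over one period in
$k$ to at most $\sum_{|j|<12}(12-|j|)^2=1156$. Apply this, with the
Cauchy--Schwarz inequality for the two strings, to the interval
$q_2-2\pi/d\le q\le q_2$, on which $k\ge3.707$~m$^{-1}$. In every run the
mean of $\|M\|^2$ over this interval is at most $98$~m$^4$, as against
$(12\ell)^4$ at full coherence. However the runs are combined, some mass
in the window therefore has $g_*\ge33.6\,g_0$.

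\begin{table}[t]
\caption{\label{tab}Coupling that can be reached at all masses from $0.7$
to $2.0$~meV, for $T=10^6$~s and $N_*=3$. The first row uses $P=40$~W,
$\beta=1$, $B=5$~T and $L=10$~m~\cite{Ringwald05}; the others use the
benchmark optics. Rows one to four allow vacuum or a lossless gas with
$n\ge1$, and any number of rearrangements during the run.}
\begin{center}
\begin{tabular}{ll}
\hline
Set-up & $g_*$ [GeV$^{-1}$]\\
\hline
FEL and two HERA dipoles, any tuning of $\omega$~\cite{Ringwald05}
 & $\ge3.4\times10^{-8}$\\
ALPS~II dipoles, any polarities and orientations~\cite{vanBibber87,AMR}
 & $\ge6.8\times10^{-10}$\\
The same, with any gaps~\cite{Arias,Hoof}
 & $\ge3.9\times10^{-10}$\\
New magnets of equal $B$ and any profile, filling the span $D$~\cite{AMR}
 & $\ge8.2\times10^{-11}$\\
ALPS~II dipoles with rubidium, Rayleigh loss included
 & $\le7.8\times10^{-11}$\\
Absolute limit for the ALPS~II strings
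 & $\ge6.5\times10^{-11}$\\
\hline
\end{tabular}
\end{center}
\end{table}

The rubidium scan thus comes within 20\,\% of the absolute limit. It
improves on every reorientation of the installed dipoles by a factor of
about nine in coupling, or about 6000 in running time. It is even slightly
better than a lossless, fully tunable helical magnet of the same field and
span. The sum rule also shows what is out of reach. For a KSVZ axion,
$g\approx3.9\times10^{-13}~{\rm GeV}^{-1}\,(m/{\rm meV})$~\cite{Hoof}.
By (\ref{necessary}), following this line across the window requires
$B^4L_{\rm eff}^3{\cal E}$ to exceed our benchmark by a factor
$4\times10^8$, whichever method of phase matching is used.

The bounds above, and their sharpness for an ideal medium, rest only on
the stated propagation model. The reach (\ref{reach}), in contrast, is a
projection for an apparatus that has not been built. It assumes
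background-free detection and the benchmark optics at 532~nm. It also
requires a heated pipe of sufficient aperture inside the cold bore, and
mirrors protected from the vapour. Two tolerances can be quantified.
Suppose first that the density along both strings deviates from its
nominal value by at most a fraction $\eta$. The phase of the integrand of
$K$ in (\ref{M}) then changes with $z$ at a rate of at most
$2\eta q_\gamma$, over a range of at most $D$. Hence
$\|K(s)\|\ge R(s-z_0)\cos(\eta q_\gamma D)$ for $\eta q_\gamma D<\pi/2$.
With $\eta=10^{-3}$, every resonance in the sweep keeps at least three
quarters of its area. Second, Rb$_2$ molecules and colliding pairs will
add an attenuation proportional to $\rho^2$. This has been measured
between 600 and 1100~nm~\cite{Beuc}, but we have no reliable value at
532~nm. Since $g_*\propto\langle\Lambda^2\rangle^{1/4}$, an added
attenuation of up to $10^{-7}$~m$^{-1}$ changes (\ref{reach}) by less than
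7\,\%. Even $10^{-5}$~m$^{-1}$ would give $3\times10^{-10}$~GeV$^{-1}$,
still better than any rearrangement of the dipoles, provided that the
absorbed power does not disturb the density.

The next step is therefore a measurement that needs no magnet: the
ring-down time and thermal lensing of a 532~nm cavity containing rubidium
at $10^{14}$--$2\times10^{15}$~cm$^{-3}$. If the vapour proves
sufficiently transparent, the magnets already installed at DESY could
cover the whole meV window, without gaps, at a sensitivity close to the
helioscope limit and with no assumption about the sun.

\end{document}
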